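# A Short Proof of the Wideband Energy Limits in Fading Channels under QoS Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursoy, Qiao, and Velipasalar determined the minimum bit energy and wideband slope of block-fading channels under statistical quality of service (QoS) constraints. A short proof is given of their main result, which concerns the wideband regime with channel side information (CSI) at both ends of the link. The effective capacity is bounded from below using one explicit power policy, and from above using one fixed Lagrange multiplier. The two bounds agree to first order in the inverse bandwidth, and neither involves the bandwidth-dependent threshold of the optimal policy. The wideband slope is obtained in closed form for an arbitrary fading distribution. The convergence and differentiability of the threshold, and the original slope formula, follow as consequences. The receiver-CSI and low-power results are also recovered.

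## I. Introduction

A wireless link that carries delay-sensitive traffic cannot wait indefinitely for a good channel state, and this raises the energy it spends per bit. Without delay constraints, energy efficiency at low spectral efficiency is described by Verdú's minimum bit energy and wideband slope [2]; see [3] for fading with power control. Statistical delay constraints are captured by the effective capacity of Wu and Negi [4]. Tang and Zhang [5] found the power policy that maximizes it, which transmits only when the channel gain exceeds a threshold.

Gursoy, Qiao, and Velipasalar [1] combined these notions. They showed that a QoS constraint leaves the minimum bit energy unchanged as the power vanishes, but raises it as the bandwidth grows. Their main result [1, Theorems 4 and 5] gives the wideband limit and slope under optimal power adaptation. Their proof follows the threshold as a function of the inverse bandwidth, presupposing that it converges and is differentiable. It expands the power constraint and then applies L'Hospital's rule to the effective capacity. The resulting slope contains the derivative of the threshold, which is left unevaluated. Later studies treat multiple antennas [6], multiple access [7], Nakagami fading at low power [8], and non-Gaussian inputs [9]. We know of no later proof of this main result, so our comparison is with [1].

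In this paper, we keep the threshold at its limiting value. That value supplies both a feasible policy and a Lagrange multiplier, and hence the two-sided bound (12) below. The bound reduces the power-adaptive problem to the expansion of $(1+x/\beta)^{-\beta}$, which also settles the constant-power problem. The behavior of the actual threshold is then read off from an exact identity.

The tools are classical. The Lagrangian is the one behind the policy of [5]. Bounding a perturbed optimum by the unperturbed solution and multiplier is standard in sensitivity analysis [10]. The limiting policy has the logarithmic form of Koopman's allocation of search effort [11]. Our contribution is the resulting short proof and the explicit slope. No result of [1] is used.

Sections II and III give the model and one basic inequality. Section IV briefly recovers the low-power results and is not needed afterwards. Section V proves the wideband results, and Section VI concludes.

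## II. System Model

We use the model of [1]. The channel is $y=hx+n$, with bandwidth $B$, noise spectral density $N_0$, and average power $\bar P$. We write $\mathrm{SNR}=\bar P/(N_0B)$. The gain $z=|h|^2$ is constant over frames of duration $T$ and is i.i.d. across frames. Its distribution is any fixed law on $[0,\infty)$ with $P(z>0)>0$. Its essential supremum is $z_{\max}\le\infty$.

A *policy* is a measurable function $\mu=\mu(z)\ge0$ with $\mathbb E\{\mu\}\le\mathrm{SNR}$. It provides the service rate $R=B\log_2(1+\mu z)$. For a QoS exponent $\theta>0$, let

$$
\beta=\frac{\theta TB}{\ln2},\qquad c=\beta\,\mathrm{SNR}=\frac{\theta T\bar P}{N_0\ln 2}. \tag{1}
$$

In the low-power regime, $\beta$ is fixed and $c\to0$. In the wideband regime, $c$ is fixed and $\beta\to\infty$.

For $a>0$, define $\tau(a)=1\{z\ge a\}$ and

$$
L_a=\ln\max\{1,z/a\},\qquad \mu_a=\frac{e^{L_a/(\beta+1)}-1}{z}. \tag{2}
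$$

A quotient with denominator $z$ is read as zero when its numerator vanishes.

Both $\mu_a$ and $L_a/z$ lie in $[0,1/a]$. For fixed $z>0$, each decreases continuously and strictly from $\infty$ to $0$ as $a$ runs through $(0,z)$, and vanishes for $a\ge z$. By bounded and monotone convergence, their means decrease continuously and strictly from $\infty$ to $0$ on $(0,z_{\max})$. Hence there are unique $\alpha,\alpha^*\in(0,z_{\max})$ with

$$
\mathbb E\{\mu_\alpha\}=\mathrm{SNR},\qquad \mathbb E\{L_{\alpha^*}/z\}=c. \tag{3}
$$

Moreover, $\alpha\uparrow z_{\max}$ as $\mathrm{SNR}\downarrow0$ with $\beta$ fixed. Note that $\alpha^*$ does not depend on $B$.

With CSI at the receiver only, the policy is $\mu=\mathrm{SNR}$. With CSI at both ends, it is $\mu=\mu_\alpha$, the policy of [5].

## III. Preliminaries

### A. Effective Capacity

For i.i.d. frames, the effective capacity [4] is $-\frac1{\theta T}\ln\mathbb E\{e^{-\theta TR}\}$. Dividing by $B$ gives the spectral efficiency

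$$
\mathsf C_E=\frac{-\ln V}{\beta\ln 2},\qquad V=\mathbb E\{(1+\mu z)^{-\beta}\}. \tag{4}
$$

Let $G(a)=\mathbb E\{e^{-L_a}\}=\mathbb E\{\min(1,a/z)\}$, where the minimum is $1$ at $z=0$.

**Lemma 1.** *For every $a>0$ and every policy $\mu$,*

$$
\mathbb E\{(1+\mu z)^{-\beta}\}+\beta a\,\mathbb E\{\mu\}\ \ge\ G(a)+(\beta+1)a\,\mathbb E\{\mu_a\}. \tag{5}
$$

*The policy $\mu_\alpha$ minimizes $V$, and its value is*

$$
V=G(\alpha)+\alpha\,\mathrm{SNR}. \tag{6}
$$

*Proof:* Fix $z$. The convex function $m\mapsto(1+mz)^{-\beta}+\beta am$ on $[0,\infty)$ has derivative $\beta[a-z(1+mz)^{-\beta-1}]$. This vanishes at $m=\mu_a$ if $z\ge a$, and is positive if $z<a$. In both cases the minimum is at $\mu_a$. Since $ze^{-L_a}=a$ wherever $\mu_a>0$,

$$
(1+\mu_az)^{-\beta}=(1+\mu_az)e^{-L_a}=e^{-L_a}+a\mu_a .
$$

Taking expectations gives (5) and (6). With $a=\alpha$, (5) shows that no policy has a value below (6). $\square$

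### B. Spectral Efficiency vs. Bit Energy

The bit energy is

$$
\frac{E_b}{N_0}=\frac{\mathrm{SNR}}{\mathsf C_E}=\frac{c\ln2}{-\ln V}. \tag{7}
$$

Its infimum in the regime under study is denoted by $(E_b/N_0)_{\min}$. The wideband slope [2], in bits/s/Hz per 3 dB, is the following limit along that regime:

$$
\mathcal S_0=\lim_{\mathrm{SNR}\to0}\frac{\mathsf C_E}{\log_2\big[(E_b/N_0)\big/(E_b/N_0)_{\min}\big]}. \tag{8}
$$

## IV. Energy Efficiency in the Low-Power Regime

Here $B$ is fixed and $\bar P\to0$. The two theorems below are [1, Theorems 1 and 2]. In both, the lower bound on the bit energy comes from Jensen's inequality:

$$
-\ln V\le\beta\,\mathbb E\{\ln(1+\mu z)\}\le\beta\,\mathbb E\{\mu z\}. \tag{9}
$$

### A. CSI at the Receiver Only

**Theorem 1.** *Let $m_k=\mathbb E\{z^k\}$, with $m_2<\infty$. Then*

$$
\left(\frac{E_b}{N_0}\right)_{\min}=\frac{\ln2}{m_1},\qquad \mathcal S_0=\frac{2m_1^2}{(\beta+1)m_2-\beta m_1^2}.
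$$

*Proof:* This is essentially the calculation in [1]. With $s=\mathrm{SNR}$, Taylor's formula and dominated convergence give $V=1-\beta m_1s+\frac12\beta(\beta+1)m_2s^2+o(s^2)$. Hence

$$
\mathsf C_E\ln2=m_1s-\tfrac12\big[(\beta+1)m_2-\beta m_1^2\big]s^2+o(s^2).
$$

Substitute into (7) and (8). By (9), the limiting bit energy is the infimum. $\square$

### B. CSI at Both the Transmitter and Receiver

**Theorem 2.** *With optimal power adaptation, $(E_b/N_0)_{\min}=(\ln2)/z_{\max}$, which is zero if $z_{\max}=\infty$.*

*Proof:* Taking $\mu=0$ and $a=\alpha$ in (5), and using (6), gives $1\ge V+\alpha c$. Together with (9), this yields $\alpha c\le1-V\le-\ln V\le cz_{\max}$. Now use (7) and $\alpha\uparrow z_{\max}$. $\square$

## V. Energy Efficiency in the Wideband Regime

Now $\bar P$ is fixed and $B\to\infty$. Suppose that, for some constants $0<\xi<1$ and $v>0$,

$$
V>\xi\ \text{ for all }\beta,\qquad V=\xi+\frac v\beta+o(1/\beta). \tag{10}
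$$

Then (7) and (8) give

$$
\left(\frac{E_b}{N_0}\right)_{\min}=-\frac{\theta T\bar P}{N_0\ln\xi},\qquad \mathcal S_0=\frac{\xi(\ln\xi)^2}{v}. \tag{11}
$$

Indeed, $\mathsf C_E\sim|\ln\xi|/(\beta\ln2)$, and the ratio of bit energies in (8) is $\ln\xi/\ln V=1+v/(\beta\xi|\ln\xi|)+o(1/\beta)$. It therefore suffices to establish (10). One expansion serves both CSI assumptions.

**Lemma 2.** *For any random variable $X$ with values in $[0,\infty)$, as $\beta\to\infty$,*

$$
\mathbb E\{(1+X/\beta)^{-\beta}\}=\mathbb E\{e^{-X}\}+\frac{\mathbb E\{X^2e^{-X}\}}{2\beta}+o(1/\beta).
$$

*Proof:* Let $Y=\beta\ln(1+X/\beta)\le X$. Pointwise, $\beta(X-Y)\to X^2/2$, so $\beta(e^{-Y}-e^{-X})\to X^2e^{-X}/2$. Since $X=\beta(e^{Y/\beta}-1)$, for $\beta\ge1$ we have

$$
0\le\beta(e^{-Y}-e^{-X})\le\beta(X-Y)e^{-Y}=e^{-Y}\sum_{k\ge2}\frac{Y^k}{k!\,\beta^{k-2}}\le1 .
$$

The claim follows by bounded convergence. $\square$

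### A. CSI at the Receiver Only

The following is [1, Theorem 3].

**Theorem 3.** *With constant power, the minimum bit energy and wideband slope are given by (11) with $\xi=\mathbb E\{e^{-cz}\}$ and $v=\frac12c^2\,\mathbb E\{z^2e^{-cz}\}$.*

*Proof:* Here $V=\mathbb E\{(1+cz/\beta)^{-\beta}\}$. Lemma 2 with $X=cz$, and the inequality $(1+x/\beta)^{-\beta}>e^{-x}$ for $x>0$, give (10). $\square$

### B. CSI at Both the Transmitter and Receiver

We come to the main result. Write $L=L_{\alpha^*}$, so that $\mathbb E\{L/z\}=c$ by (3), and set

$$
\xi=\mathbb E\{e^{-L}\}=P(z<\alpha^*)+\mathbb E\Big\{\frac{\alpha^*}{z}\tau(\alpha^*)\Big\},\qquad
v=\frac12\mathbb E\{L^2e^{-L}\}=\frac{\alpha^*}{2}\,\mathbb E\Big\{\frac{L^2}{z}\Big\}.
$$

Since $\alpha^*<z_{\max}$, we have $0<\xi<1$ and $0<v<\infty$.

**Theorem 4.** *With optimal power adaptation and any fading distribution,*

$$
\left(\frac{E_b}{N_0}\right)_{\min}=-\frac{\theta T\bar P}{N_0\ln\xi},\qquad
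\mathcal S_0=\frac{2\xi(\ln\xi)^2}{\alpha^*\,\mathbb E\big\{\frac1z\ln^2\!\big(\frac z{\alpha^*}\big)\tau(\alpha^*)\big\}} .
$$

*Proof:* We show that, for every $\beta>0$,

$$
\xi+\frac{v}{\beta+1}\ \le\ V\ \le\ \mathbb E\{(1+L/\beta)^{-\beta}\}. \tag{12}
$$

The right side is the value of the policy $L/(\beta z)$, whose mean is $c/\beta=\mathrm{SNR}$. This proves the upper bound.

For the lower bound, apply (5) with $a=\alpha^*$ and $\mu=\mu_\alpha$, and use $e^x-1\ge x+x^2/2$ for $x\ge0$ in the definition of $\mu_{\alpha^*}$:

$$
V+\alpha^*c\ \ge\ \xi+\alpha^*\,\mathbb E\Big\{\frac Lz+\frac{L^2}{2(\beta+1)z}\Big\}=\xi+\alpha^*c+\frac v{\beta+1}.
$$

By Lemma 2, both sides of (12) equal $\xi+v/\beta+o(1/\beta)$. Hence (10) holds, and (11) is the assertion. $\square$

It remains to identify the limit of the threshold and to put the slope in the form given in [1]. Let $\zeta=1/B$ and $K=\mathbb E\{\tau(\alpha^*)/z\}>0$.

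**Theorem 5.** *As $\zeta\to0$, the threshold $\alpha(\zeta)$ converges to $\alpha^*$, the unique and finite solution of*

$$
\mathbb E\Big\{\frac1z\ln\Big(\frac z{\alpha^*}\Big)\tau(\alpha^*)\Big\}=\frac{\theta T\bar P}{N_0\ln2}.
$$

*If $P(z=\alpha^*)=0$, and in particular if $z$ has a density as in [1], then $\dot\alpha(0)=\lim_{\zeta\to0}(\alpha(\zeta)-\alpha^*)/\zeta$ exists, and*

$$
\dot\alpha(0)=\frac{(v-\alpha^*c)\ln2}{\theta TK},\qquad
\mathcal S_0=\frac{\xi(\ln\xi)^2\ln2}{\theta T\big(\frac{\bar P\alpha^*}{N_0}+\dot\alpha(0)K\big)}. \tag{13}
$$

*Proof:* The function $G$ is nondecreasing, is strictly increasing on $(0,z_{\max})$, and tends to $1$ at infinity. By (6), $G(\alpha)\le V\to\xi<1$, so $\alpha$ stays bounded. Since $\xi=G(\alpha^*)$, (6) and (10) give

$$
G(\alpha)-G(\alpha^*)=\frac{v-\alpha c}{\beta}+o(1/\beta). \tag{14}
$$

The right side tends to zero, so $\alpha\to\alpha^*$.

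If $P(z=\alpha^*)=0$, then $a\mapsto\min(1,a/z)$ almost surely has derivative $\tau(\alpha^*)/z$ at $\alpha^*$. Its difference quotients are at most $2/\alpha^*$ for $a\ge\alpha^*/2$. Thus $G'(\alpha^*)=K$, and (14) yields $\beta(\alpha-\alpha^*)\to(v-\alpha^*c)/K$. Since $1/\beta=\zeta\ln2/(\theta T)$, this is the first formula in (13). Solving it for $v$ and substituting into (11) gives the second. $\square$

Theorems 4 and 5 together contain [1, Theorems 4 and 5] for $\theta>0$. The threshold statement in [1] also allows $\theta=0$. In that case $\beta=c=0$, and the monotonicity argument of Section II gives $\alpha\uparrow z_{\max}$. The limiting equation then holds with both sides zero, where $L_\infty=0$.

*Remark 1:* Theorems 3 and 4 are the same formula, with $X=cz$ and $X=L$ respectively. If $z$ is not constant, then $-\ln\xi<\mathbb E\{X\}$ by Jensen's inequality. Here $\mathbb E\{X\}=c\,\mathbb E\{z\}$ in the first case and $\mathbb E\{X\}\le cz_{\max}$ in the second. The wideband minimum bit energies are therefore strictly larger than the low-power values of Section IV, as observed in [1].

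*Remark 2:* The condition $P(z=\alpha^*)=0$ is needed only for the form (13), and it cannot be dropped there. At an atom, $G$ has left derivative $K$ and right derivative $K_+=\mathbb E\{1\{z>\alpha^*\}/z\}\in(0,K)$. By (14), $\dot\alpha(0)$ still exists, but $K_+$ must replace $K$ in (13) when $v>\alpha^*c$. This happens, for example, when $z$ is uniform on $\{1,e^3\}$ and $c=3/(2e^3)$, for which $\alpha^*=1$ and $v=3c/2$. Theorem 4 holds without change.

## VI. Conclusion

We have derived the wideband minimum bit energy and slope under QoS constraints from one Lagrangian inequality and one bounded-convergence expansion. With transmitter CSI, the fixed allocation $L/(\beta z)$ attains both quantities, so the motion of the optimal threshold plays no part in finding them. The argument requires no density or moment assumption. It shows that the limiting bit energy is the infimum over all bandwidths, and it evaluates the threshold derivative that appears in the formula of [1].

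## References

[1] M. C. Gursoy, D. Qiao, and S. Velipasalar, "Analysis of energy efficiency in fading channels under QoS constraints," arXiv:0812.1553, Dec. 2008.

[2] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inform. Theory*, vol. 48, no. 6, pp. 1319–1343, 2002.

[3] S. Shamai and S. Verdú, "The impact of frequency-flat fading on the spectral efficiency of CDMA," *IEEE Trans. Inform. Theory*, vol. 47, no. 4, pp. 1302–1327, 2001.

[4] D. Wu and R. Negi, "Effective capacity: A wireless link model for support of quality of service," *IEEE Trans. Wireless Commun.*, vol. 2, no. 4, pp. 630–643, 2003.

[5] J. Tang and X. Zhang, "Quality-of-service driven power and rate adaptation over wireless links," *IEEE Trans. Wireless Commun.*, vol. 6, no. 8, pp. 3058–3068, 2007.

[6] M. C. Gursoy, "MIMO wireless communications under statistical queueing constraints," arXiv:0910.1871, 2009.

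[7] D. Qiao, M. C. Gursoy, and S. Velipasalar, "Energy efficiency in multiaccess fading channels under QoS constraints," *EURASIP J. Wireless Commun. Netw.*, vol. 2012, art. 136, 2012.

[8] F. Benkhelifa, Z. Rezki, and M.-S. Alouini, "Effective capacity of Nakagami-m fading channels with full channel state information in the low power regime," in *Proc. IEEE PIMRC*, 2013.

[9] G. Ozcan and M. C. Gursoy, "Optimal power control for fading channels with arbitrary input distributions and delay-sensitive traffic," *IEEE Trans. Commun.*, vol. 66, no. 9, 2018; arXiv:1805.07333.

[10] J. F. Bonnans and A. Shapiro, *Perturbation Analysis of Optimization Problems*. Springer, 2000.

[11] B. O. Koopman, "The theory of search. III. The optimum distribution of searching effort," *Operations Research*, vol. 5, no. 5, pp. 613–626, 1957.
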